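\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\overline{M}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}\ }
\newenvironment{claim}[1]{\medskip\noindent{\bf #1.}\ \it}{\par\medskip}

\title{Effective cycles on $\M_{0n}/\SSS_n$ and the symmetric\\
form of Fulton's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the boundary strata do not generate the cone of effective cycles
of codimension $k$ on $\M_{0n}/\SSS_n$ if $n\ge 81$ and $5\le k\le n-5$.
For large $n$ and $10\le k\le n-9$ this cone is not finitely generated.
The reason is that the effective cones of $\M_{0s}$ reappear as faces of the
effective cones of $\M_{0n}/\SSS_n$. In characteristic two the Fano plane
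gives a counterexample in codimension two with $n=7$.
\end{abstract}

\sect{0. Introduction}

Let $X_n=\M_{0n}/\SSS_n$ be the space of stable rational curves with $n$
unordered points. By Keel's theorem [Ke] the Chow groups of $\M_{0n}$, and hence
those of $X_n$, are spanned by the boundary strata. Fulton asked whether every
effective cycle on $\M_{0n}$ is equivalent to a nonnegative combination of strata.
Keel and Vermeire [V] found a divisor on $\M_{06}$ which is not, and the cone of
effective divisors is now known to be non-polyhedral for $n\ge10$ [CLTU].

Symmetrization destroys these examples: Keel and McKernan [KMc] proved that
the boundary divisors generate the effective divisors of $X_n$ for every $n$.
Chen and Coskun [CC] showed that the strata of codimension two are extremal on
$X_n$, and raised the question whether the strata also generate in higher
codimension. For curves this is the symmetric F-conjecture of [GKM].
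Fedorchuk and Mellit [FM] proved that it is equivalent to the F-conjecture for
all $\M_{0n}$, which Alexeev [A] has recently disproved. We treat the cycles
which are neither divisors nor curves.

\begin{claim}{Theorem}
Let $\Eff^k(X_n)$ be the cone spanned by the classes of the subvarieties of
codimension $k$, over an algebraically closed field.
\begin{itemize}
\item[(a)] If $n\ge 81$ and $5\le k\le n-5$, then $\Eff^k(X_n)$ is not
generated by strata.
\item[(b)] If $n\ge 4609$ and $10\le k\le n-9$, then $\Eff^k(X_n)$ is not
finitely generated.
\item[(c)] In characteristic two, $\Eff^k(X_n)$ is not generated by strata if
$(n,k)=(7,2)$, or if $n\ge13$ and $3\le k\le n-5$.
\end{itemize}
\end{claim}

Thus the theorem of Keel and McKernan does not extend to any codimension
$k\ge5$, and in characteristic two it does not extend to any $k\ge2$.
We do not decide the cases $k=2,3,4$ in the other characteristics.

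Over $\mathbb C$ the space $X_{2g+2}$ is the coarse moduli space
$\overline H_g$ of stable hyperelliptic curves. Hence we obtain the following

\begin{claim}{Corollary}
For $g\ge40$ and $5\le k\le 2g-3$ there is a subvariety of codimension $k$ in
$\overline H_g$ which is not equivalent to a nonnegative combination of strata.
\end{claim}

In \S 1 we collect the facts on strata and divisor classes which we need.

In \S 2 we replace labelled points by tails carrying rapidly increasing numbers
of unlabelled points. The idea of recording labels by the sizes of tails was
used for curves in [FM]. We construct symmetric divisor classes which recover
the labels one at a time, on each component of the stable curve separately.

For a cycle of dimension at least two, the labels recovered on different
components can contradict each other. In \S 3 we give a quadratic expression in
boundary divisors which detects this. It follows that the cone of effective
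$m$-cycles of $\M_{0s}$ is a face of that of $X_n$, for all $m\ge2$ and all
$n>2^{s-1}(s-1)$.

In \S 4 we apply this to the examples of [V] and [CLTU] and to the Fano plane.

\sub{0.1 Notation.}
For a finite set $N$ we write $M_N$ for $\M_{0N}$. Its interior is the locus of
smooth curves. Chow groups have real coefficients, subvarieties are irreducible,
and strata are closed. We denote by $\SSS_B$ the permutation group of a set $B$.

\sect{\S 1 Strata and divisor classes}

\sub{1.1 Cones.}
By [Ke] the strata span $A_*(M_N)$, the intersection pairing is perfect, and the
K\"unneth formula holds for the Chow groups of products of such spaces.

Let $B\subseteq N$. Two cycles on $M_N$ have the same image in $A_*(M_N/\SSS_B)$
if and only if they have the same intersection numbers with all
$\SSS_B$-invariant classes. The cone $\Eff_m(M_N/\SSS_B)$ is spanned by the
images of the $m$-dimensional subvarieties of $M_N$. We will therefore always
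work with cycles on $M_N$.

\sub{1.2 Restriction to strata.}
For a nonempty proper subset $S$ of $N$ let $D_S=D_{N\setminus S}$ be the class
of the corresponding boundary divisor. If $S$ or its complement is a single
point $i$, we put $D_S=-\psi_i$.

Let $\tau$ be a stable $N$-tree and $M_\tau=\prod_v M_{F(v)}$ its stratum, where
$F(v)$ is the set of flags at the vertex $v$. The {\it branch} of a flag
$f\in F(v)$ is the set of points of $N$ which are reached from $v$ through $f$.
If $S$ is a union of branches at $v$, it defines a subset of $F(v)$ and thus a
class $D_{S,v}$ on $M_{F(v)}$. Then
\[
D_S|_{M_\tau}=\sum_v \pr_v^*D_{S,v}, \tag{1.1}
\]
where $v$ runs over the vertices at which $S$ is a union of branches. There are
two such vertices if $S$ belongs to an edge of $\tau$, and at most one otherwise.
See [KMK] and [Ka, \S 2].

A partition $P$ of $N$ into at least four parts gives an embedding $M_P\to M_N$,
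by attaching fixed trivalent tails. The pull-back of a class $E$ will be denoted
by $E|_P$.

\sub{1.3 Two semiample classes.}
We call a semiample class on $M_F$ {\it strict} if the morphism which it defines
is injective on the interior.

For $\rho\in F$ and a nonempty set $J\subseteq F\setminus\{\rho\}$ put
\[
\psi_\rho^J=-\sum_{J\subseteq S\subseteq F\setminus\{\rho\}}D_S. \tag{1.2}
\]
The term $S=F\setminus\{\rho\}$ contributes $\psi_\rho$. For $|J|\ge3$ the
comparison formula for cotangent classes shows that $\psi_\rho^J$ is the
pull-back of $\psi_\rho$ from $M_{J\cup\{\rho\}}$. For $|J|\le2$ we have
$\psi_\rho^J=0$, by the usual boundary expressions for $\psi_\rho$ and for
$\psi_\rho+\psi_j$. By Kapranov's theorem [Kp] all the classes (1.2) are therefore
base point free, and $\psi_\rho^{F\setminus\{\rho\}}=\psi_\rho$ is strict.

If $F=P$ is a partition of $N$, $\rho$ is one of its parts and
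$J\subseteq N\setminus\rho$, then $\psi_\rho^J$ will mean the class (1.2) for the
set of parts which meet $J$.

Next consider the morphism $M_N\to(\mathbb P^1)^N/\!/SL_2$ to the quotient with
symmetric linearization ([Kp], [H]). If a stable curve has a component all of
whose branches have fewer than $|N|/2$ points, its image is the configuration
obtained by contracting the curve onto this component. Otherwise some node
divides $N$ into halves, and the image is the strictly semistable point given by
this division. Let $L_N$ be the pull-back of the polarization. It is
$\SSS_N$-invariant.

\begin{claim}{1.3.1 Lemma}
If some part of $P$ has at least $|N|/2$ points, then $L_N|_P=0$. Otherwise
$L_N|_P$ is strict, and it is a nonnegative combination of boundary divisors
of $M_P$.
\end{claim}

{\bf Proof.} Only the last assertion is not immediate from the description of
the morphism. Identify $N$ with $\mathbb Z/|N|$ so that the parts become
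intervals, and put $h=\lfloor |N|/2\rfloor$. The points $p$ and $p+h$ never lie in
the same part. Hence the invariant $\prod_p(x_p-x_{p+h})$ has no zero on the
interior of $M_P$.

\sub{1.4 Moving vertices.}
Let $V\subseteq M_N$ be a subvariety and $\tau$ the tree of its generic point.
We call a vertex $v$ of $\tau$ {\it moving} if $\pr_v:V\to M_{F(v)}$ is not
constant. In the restriction of (1.1) to $V$ only the moving vertices contribute.

At any other vertex $\pr_v(V)$ is an interior point. Thus every moving vertex of
a subvariety of $V$ comes from a moving vertex $v$ of $V$, and its branches are
unions of branches at $v$.

\begin{claim}{1.4.1 Lemma}
Let $\dim V=m$, let $H$ be ample, and let $E_v$, $E_{v'}$ be strict classes at two
moving vertices $v$, $v'$. Then $\pr_v^*E_v\cdot H^{m-1}\cdot V>0$. If $v\neq v'$
and the image of $V$ in $M_{F(v)}\times M_{F(v')}$ has dimension at least two, then
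also $\pr_v^*E_v\cdot\pr_{v'}^*E_{v'}\cdot H^{m-2}\cdot V>0$.
\end{claim}

{\bf Proof.} The image $\pr_v(V)$ meets the interior, so the morphism defined by
$E_v$ is not constant on $V$. This gives the first claim. For the second, cut $V$
down to a general surface and resolve it. We obtain numerically nonzero nef
classes $E$, $E'$ with $(E+E')^2>0$. If $EE'=0$, the Hodge index theorem would give
$E^2=E'^2=0$, a contradiction.

\sect{\S 2 Replacing labels by tails}

\sub{2.1 Notation.}
Let $N_0=B_0\amalg\{1,\dots,r\}$ with $b=|B_0|\ge1$, $r\ge1$ and $n_0=b+r\ge5$.
We call $1,\dots,r$ the {\it labels}. We replace them in turn by sets
$T_1,\dots,T_r$ of cardinalities $\lambda_1,\dots,\lambda_r$, and put
\[
B_j=B_0\amalg T_1\amalg\dots\amalg T_j,\qquad
N_j=B_j\amalg\{j+1,\dots,r\},\qquad n_j=|N_j|.
\]
So $n_j=n_{j-1}-1+\lambda_j$. We assume that $\lambda_j\ge n_{j-1}$ for all $j$.
It follows that
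\[
\lambda_j>n_j/2\qquad\text{and}\qquad \lambda_j>|B_{j-1}|. \tag{2.1}
\]
Put $N=N_r=B_r$ and $n=n_r$. Cycles on $M_N$ will be called {\it equivalent} if
they have the same class on $X_n$. We fix an $\SSS_N$-invariant ample class $H$.

There are gluing maps
$\xi_j:M_{N_{j-1}}\times M_{T_j\cup\{\bullet\}}\to M_{N_j}$. Fixing a
zero-dimensional stratum in each of the second factors, we obtain embeddings
$\iota_j:M_{N_j}\to M_N$.

Give each point of $B_j$ the {\it weight} one, and the label $i>j$ the weight
$\lambda_i$. The total weight of $N_j$ is $n$. By the second inequality of (2.1),
the weight of a subset of $N_j$ determines the labels which it contains. Hence
\[
\text{\it subsets of $N_j$ of equal weight are conjugate under $\SSS_{B_j}$.}
\tag{2.2}
\]

\sub{2.2 Definition.}
A vertex $v$ of an $N$-tree is {\it of level $j$} if there is a partition $P(v)$
of $N_j$, with parts indexed by $F(v)$, such that the weight of each part is the
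cardinality of the corresponding branch. A subvariety of $M_N$ is of level $j$ if
all its moving vertices are.

\medskip
By (2.2) the partition $P(v)$ is unique up to $\SSS_{B_j}$. Every vertex is of
level $r$, and level $j-1$ implies level $j$. A vertex of level $j$ is of level
$j-1$ if and only if some part of $P(v)$ contains at least $\lambda_j$ points of
$B_j$. All subvarieties of $\iota_j(M_{N_j})$ are of level $j$. By 1.4 the same
holds for all subvarieties of a variety of level $j$.

\sub{2.3 Transfer of divisor classes.}
Let $E=\sum_{S\subset N_j}c(S)D_S$, where $c$ is $\SSS_{B_j}$-invariant. On $M_N$
we define the $\SSS_N$-invariant class
\[
\widetilde E=\sum_{S\subset N}c(\bar S)D_S .
\]
Here $\bar S$ is any subset of $N_j$ of weight $|S|$, and the term is omitted if
there is none. This makes sense by (2.2). Formula (1.1) shows that
$\iota_j^*\widetilde E=E$, and that for every $V$ of level $j$
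\[
\widetilde E|_V=\sum_{v\ \mathrm{moving}}\pr_v^*\big(E|_{P(v)}\big). \tag{2.3}
\]
We write $L_j=L_{N_j}$, and form $\widetilde L_j$ from any invariant expression
for it.

\begin{claim}{2.4 Lemma}
Let $1\le j\le r$ and $m\ge1$. Let $\sum a_iV_i$ be an $m$-cycle with $a_i>0$ and
all $V_i$ of level $j$. If it is equivalent to a cycle whose components are of
level $j-1$, then all $V_i$ are of level $j-1$.
\end{claim}

{\bf Proof.} By (2.3) and 1.3.1, the class $\widetilde L_jH^{m-1}$ is nonnegative
on varieties of level $j$. It vanishes on those of level $j-1$, since
$\lambda_j>n_j/2$. So it vanishes on each $V_i$. By 1.3.1 and 1.4.1, at every
moving vertex $v$ of $V_i$ the partition $P(v)$ has a part $\rho$ with
$|\rho|\ge n_j/2$.

Call $J\subseteq N_j$ {\it overfull} if $|J\cap B_j|>|B_{j-1}|$. Let $c(S)$ be the
number of overfull subsets of $S$, and put
\[
\Theta_j=-\sum_{S\subset N_j,\ 1\le |S|\le n_j/2}c(S)D_S .
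\]
Let $P$ be a partition with a part $\rho$ as above. The unions of parts which
occur in this sum are all those which do not contain $\rho$, and in addition
$\rho$ itself if $|\rho|=n_j/2$. Hence (1.2) gives
\[
\Theta_j|_P=\sum_{J\subseteq N_j\setminus\rho\ \mathrm{overfull}}\psi_\rho^J
\ +\ \epsilon\,c(\rho)\,\psi_\rho , \tag{2.4}
\]
where $\epsilon=1$ if $|\rho|=n_j/2$, and $\epsilon=0$ otherwise.

If $|\rho\cap B_j|\ge\lambda_j$, the sum in (2.4) is empty and $\epsilon=0$.
If $|\rho\cap B_j|<\lambda_j$, then $N_j\setminus\rho$ is overfull, and (2.4) is a
sum of semiample classes among which is the strict class $\psi_\rho$.
Consequently $\widetilde\Theta_jH^{m-1}$ vanishes on all varieties of level $j-1$,
and is positive on each $V_i$ which is not of level $j-1$. So there is no such
$V_i$.

\medskip
The next lemma will allow us to change the dimension of the cycles.

\begin{claim}{2.5 Lemma}
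(a) If $V$ is of level $j$, then $\widetilde L_j^{\,e}\cdot V$ is a nonnegative
combination of subvarieties of level $j$. If $V$ is a stratum, these can be taken
to be strata.

(b) For $0\le e\le\lambda_j-2$ there are an $e$-dimensional stratum
$W\subseteq M_{T_j\cup\{\bullet\}}$ and a number $d>0$ such that for every cycle
$Z$ on $M_{N_{j-1}}$
\[
\widetilde L_j^{\,e}\cdot\iota_{j*}\xi_{j*}(Z\times W)=d\,(\iota_{j-1})_*Z .
\]
\end{claim}

{\bf Proof.} By (2.3) and 1.3.1 the class $\widetilde L_j|_V$ is semiample. If $V$
is a stratum, it is also a nonnegative combination of boundary divisors of $V$.
Part (a) follows by induction on $e$.

Since $\lambda_j>n_j/2$, Lemma 1.3.1 shows that $\xi_j^*L_j$ is the pull-back of a
strict class $L'$ from the second factor, which has dimension $\lambda_j-2$.
The class $L'$ is nef and big, so $L'^{\,e}\ne0$. As the strata span, there is a
stratum $W$ with $d=L'^{\,e}\cdot W>0$. Now (b) is the projection formula.

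\sect{\S 3 A face of the effective cone}

In this section $P(v)$ and $\bar S$ refer to $N_0$, and $\iota=\iota_0$.

\begin{claim}{3.1 Lemma}
The map $\iota_*:A_m(M_{N_0}/\SSS_{B_0})\to A_m(X_n)$ is injective.
\end{claim}

{\bf Proof.} We show that every $\SSS_{B_0}$-invariant class is the pull-back of
an $\SSS_N$-invariant one. It suffices to treat the orbit sum of a stratum
$D_{S_1}\cdots D_{S_m}$. We may assume that no $S_i$ contains the label $r$, so
that any two of the $S_i$ are nested or disjoint.

Let $q:N\to N_0$ collapse each $T_j$ to the label $j$, and consider
\[
\sum_{\sigma\in\SSS_N}\ \prod_{i=1}^m D_{\sigma q^{-1}(S_i)} .
\]
By (1.1) a term pulls back to zero unless $\sigma q^{-1}(S_i)=q^{-1}(S_i')$ for
all $i$, with $S_i'\subset N_0$. In that case it pulls back to $\prod D_{S'_i}$.
The families $(S_i)$ and $(S_i')$ then cut $N_0$ into pieces of the same weights,
so they are conjugate under $\SSS_{B_0}$ by (2.2). Hence the pull-back is a
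positive multiple of the given orbit sum.

\sub{3.2 Split varieties.}
Call $V$ {\it split} if for any two distinct moving vertices $v$, $v'$ the image of
$V$ in $M_{F(v)}\times M_{F(v')}$ has dimension at least two. Strata are split.

\begin{claim}{3.2.1 Lemma}
The class of a subvariety $V$ is a nonnegative combination of classes of split
subvarieties which have the same generic tree as $V$ and no new moving vertices.
\end{claim}

{\bf Proof.} We prove this for subvarieties which meet the interior of a product
$\prod_vM_{F(v)}$, by induction on the number of factors. If no $\pr_v(V)$ is a
curve, $V$ is split. Suppose that $C=\pr_v(V)$ is a curve, and let $p$ be the
projection to the product of the other factors. For a general point $x\in C$ with
fibre $V_x$ we have
\[
[V]=p_*[V]\times[x]+[V_x]\times[C].
\]
Indeed, by the K\"unneth formula it suffices to pair both sides with the classes
$p^*\alpha\cdot\pr_v^*\beta$. They agree if $\beta$ has codimension zero or one, and
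they both vanish otherwise. The cycles $p_*[V]$ and $[V_x]$ are effective or zero,
and their components meet the interior. It remains to apply the induction
hypothesis to these components.

\sub{3.3 Clashes.}
Two subsets $J$, $J'$ of $N_0$ {\it clash} if they have a label in common, or if
$|J\cap B_0|+|J'\cap B_0|>b$. Equivalently, no $\SSS_{B_0}$-translate of $J$ is
disjoint from $J'$.

Let $v\ne v'$ be moving vertices of a variety of level $0$. Let $\rho\in F(v)$ be
the flag pointing towards $v'$, and let $U\subset N$ be the union of the other
branches at $v$. Define $\rho'$ and $U'$ in the same way at $v'$. Then $U$ and $U'$
are disjoint. Let $\bar U$, $\bar U'\subset N_0$ be the corresponding unions of
parts of $P(v)$ and $P(v')$. We say that $v$ and $v'$ clash if $\bar U$ and
$\bar U'$ do.

For $S,S'\subset N$ let $c(S,S')$ be the number of clashing pairs of nonempty sets
$J\subseteq\bar S$, $J'\subseteq\bar S'$. If $\bar S$ or $\bar S'$ does not exist, put
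$c(S,S')=0$. By (2.2) this number depends only on $|S|$ and $|S'|$. We define the
$\SSS_N$-invariant class
\[
\Omega=\sum_{S\cap S'=\emptyset}c(S,S')\,D_SD_{S'} , \tag{3.1}
\]
where the sum runs over ordered pairs of disjoint nonempty subsets of $N$.

\begin{claim}{3.3.1 Lemma}
We have $\iota^*\Omega=0$. If $V$ is a split variety of level $0$ and of dimension
$m\ge2$, then $\Omega\cdot H^{m-2}\cdot V\ge0$. The inequality is strict if two
moving vertices of $V$ clash.
\end{claim}

{\bf Proof.} We have $c(S,S')=0$ whenever $\bar S$ and $\bar S'$ can be chosen
disjoint. This is the case if $S$ and $S'$ are disjoint unions of branches at one
vertex of level $0$. In particular $\iota^*\Omega=0$. It is also the case if
$S'=N\setminus S$.

Now expand $\Omega|_V$ by (1.1). Only terms $D_{S,v}D_{S',v'}$ with distinct
moving vertices remain. Suppose that $S$ contains the branch of $\rho$. Then
$S\supseteq U'$, so $S'$ must be the branch $N\setminus U'$ of $\rho'$. Thus
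$S'=N\setminus S$ and the coefficient is zero. By symmetry we may therefore assume
that $S\subseteq U$ and $S'\subseteq U'$, and such sets are always disjoint.
Summing first over $S$ and $S'$ and using (1.2), we get
\[
\Omega|_V=\sum_{v\ne v'}\ \
\sum_{\substack{J\subseteq\bar U,\ J'\subseteq\bar U'\\ J,\,J'\ \mathrm{clash}}}
\pr_v^*\psi_\rho^J\cdot\pr_{v'}^*\psi_{\rho'}^{J'} .
\]
Every term is a product of two semiample classes. If $v$ and $v'$ clash, the term
$\pr_v^*\psi_\rho\cdot\pr_{v'}^*\psi_{\rho'}$ occurs, and 1.4.1 applies to it.

\begin{claim}{3.4 Lemma}
Let $V$ be of level $0$ and of positive dimension, and suppose that no two of its
moving vertices clash. Assume that $b=1$ or that $V$ has at most two moving
vertices. Then $V$ is equivalent to $\iota(V')$ for a subvariety $V'$ of $M_{N_0}$.
If $V$ is a stratum, $V'$ can be taken to be a stratum.
\end{claim}

{\bf Proof.} Under either assumption we can choose the partitions $P(v)$ so that
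$\bar U\cap\bar U'=\emptyset$ for every pair of moving vertices. For $b=1$ there is
no choice to be made, and in the other case there is at most one pair.

In the generic tree of $V$ contract all edges which join two non-moving vertices,
and call the result $\bar\tau$. Inside $M_{\bar\tau}$ the variety $V$ is the
product of a subvariety of the moving factors with one point in each of the other
factors. Its class does not depend on these points.

Every edge of $\bar\tau$ has a moving end $v$. The partition $P(v)$ then assigns
complementary subsets of $N_0$ to the two sides of the edge, and the weight of each
subset is the number of points of $N$ on its side. If both ends are moving the two
assignments agree, because $\bar U$ and $\bar U'$ are disjoint and have total
weight $n$.

Given $x\in N_0$, orient each edge towards the side to which $x$ is assigned.
At most one edge points away from any given vertex. At a moving vertex this holds
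because the parts of $P(v)$ are disjoint. At any other vertex it holds because all
its neighbours are moving and $\bar U\cap\bar U'=\emptyset$. Hence all edges point
towards a single vertex, and we place $x$ there.

The weight placed on either side of an edge equals the number of points of $N$ on
that side. Therefore the weight placed at a vertex equals the number of points of
$N$ at that vertex. An element placed at a moving vertex belongs to a part of
weight one, so it is not a label.

After a permutation of $N$ we may thus assume that each set $T_j$ is attached to a
single non-moving vertex of $\bar\tau$. In the non-moving factors we now choose
zero-dimensional strata in which the sets $T_j$ form the tails fixed in 2.1. The
resulting variety is equivalent to $V$ and lies in $\iota(M_{N_0})$. It is a
stratum if $V$ is one.

\begin{claim}{3.5 Theorem}
Let $m\ge2$, $n\ge2^r(n_0-1)+1$ and $0\le e\le n-n_0-r$.
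\begin{itemize}
\item[(a)] Assume that $b=1$ or $m=2$. If $\Eff_{m+e}(X_n)$ is generated by
strata, then so is $\Eff_m(M_{N_0}/\SSS_{B_0})$.
\item[(b)] Assume that $b=1$. If $\Eff_{m+e}(X_n)$ is finitely generated, then so
is $\Eff_m(M_{N_0})$.
\item[(c)] Assume that $b=1$. Then $\Eff_m(M_{N_0})$ is linearly isomorphic to a
face of $\Eff_m(X_n)$.
\end{itemize}
\end{claim}

{\bf Proof.} Put $\lambda_j=n_{j-1}$ for $j<r$, so that $n_j=2^j(n_0-1)+1$ for
these $j$, and put $\lambda_r=n-n_{r-1}+1$. The bound on $n$ says that
$\lambda_r\ge n_{r-1}$, so we are in the situation of 2.1. Since
$\sum_j(\lambda_j-2)=n-n_0-r$, we can write $e=\sum e_j$ with
$0\le e_j\le\lambda_j-2$. Choose strata $W_j$ of dimension $e_j$ as in 2.5(b).
For an $m$-dimensional subvariety $Z$ of $M_{N_0}$ put
\[
Z_0=Z,\qquad Z_j=\xi_j(Z_{j-1}\times W_j)\subseteq M_{N_j}.
\]

We prove (a) and (b) together. By descending induction on $j$ we construct finite
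sets $G_j$ of subvarieties of $M_N$ of level $j$ with the following property: for
every $Z$, the variety $\iota_j(Z_j)$ is equivalent to a nonnegative combination of
members of $G_j$. In case (a) all members will be strata.

The set $G_r$ exists by hypothesis. Suppose that $G_j$ has been found. For each
$V\in G_j$ choose an expression for $\widetilde L_j^{\,e_j}\cdot V$ as in 2.5(a),
and let $G$ be the finite set of subvarieties which occur. Multiplication by an
invariant class preserves equivalence. So by 2.5(b) each $\iota_{j-1}(Z_{j-1})$ is
equivalent to a nonnegative combination of members of $G$. By 2.4 only members of
level $j-1$ can occur in it with positive coefficient. We take these members as
$G_{j-1}$.

By 3.2.1 we may assume that the members of $G_0$ are split; in case (a) they
already are. The class $\Omega H^{m-2}$ vanishes on $\iota(Z)$. By 3.3.1 we may
therefore discard all members of $G_0$ in which two moving vertices clash. A
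stratum of dimension two has at most two moving vertices, so 3.4 applies to all
remaining members. We obtain finitely many subvarieties $V'$ of $M_{N_0}$, which
are strata in case (a), such that every $\iota(Z)$ is equivalent to a nonnegative
combination of the $\iota(V')$. By 3.1 the $V'$ generate
$\Eff_m(M_{N_0}/\SSS_{B_0})$.

For (c), suppose that $\sum a_iV_i$, with $a_i>0$, is equivalent to a cycle in
$\iota(M_{N_0})$. Applying 2.4 for $j=r,\dots,1$ we find that all $V_i$ are of
level $0$. Then 3.2.1, 3.3.1 and 3.4 show that each $V_i$ lies in
$\iota_*\Eff_m(M_{N_0})$. So this cone is a face, and $\iota_*$ is injective
by 3.1.

\sub{3.5.1 Remark.}
As $e$ runs through its range, the codimension $k=n-3-m-e$ takes all values with
\[
(n_0-3-m)+r\ \le\ k\ \le\ n-3-m . \tag{3.2}
\]
The lower bound is the codimension of the original cycles plus the number of
labels. It does not depend on the sizes of the tails.

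\sect{\S 4 Applications to the symmetric form of Fulton's question}

\sub{4.1 The Keel--Vermeire divisor.}
In characteristic zero let $Z\subset\M_{06}$ be the closure of the locus of smooth
curves with an involution inducing the permutation $(12)(34)(56)$. By [V] its class
is not a nonnegative combination of boundary divisors. The class is invariant under
the transposition $(12)$, and by specialization it is effective in every
characteristic.

Let $B_0$ consist of the first two points. If the image of this class in
$\M_{06}/\SSS_{B_0}$ were a nonnegative combination of strata, averaging over
$\SSS_{B_0}$ would give such an expression on $\M_{06}$. Hence
$\Eff_2(\M_{06}/\SSS_{B_0})$ is not generated by strata.

Now apply 3.5(a) with $n_0=6$, $b=2$, $r=4$ and $m=2$. The bound on $n$ is
$2^4\cdot5+1=81$, and (3.2) becomes $5\le k\le n-5$. This proves part (a) of the
Theorem and the Corollary.

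\sub{4.2 Failure of finite generation.}
By [CLTU] the closure of the cone of effective divisors of $\M_{0,10}$ is not
polyhedral, in any characteristic. So $\Eff_6(\M_{0,10})$ is not finitely
generated. Apply 3.5(b) with $n_0=10$, $b=1$, $r=9$ and $m=6$. The bound on $n$ is
$2^9\cdot9+1=4609$, and (3.2) becomes $10\le k\le n-9$. This proves part (b).

\sub{4.3 Seven points and the Fano plane.}

\sub{4.3.1 The intersection matrix.}
The two-dimensional strata of $\M_{07}$ form four $\SSS_7$-orbits. Their orbit sums
$\Sigma_1,\dots,\Sigma_4$ are the sums of the products $D_SD_{S'}$ over the following
unordered pairs $\{S,S'\}$:
\begin{itemize}
\item[$\Sigma_1$:] two disjoint $2$-sets;
\item[$\Sigma_2$:] a $2$-set and a $3$-set disjoint from it;
\item[$\Sigma_3$:] a $2$-set and a $3$-set containing it;
\item[$\Sigma_4$:] two disjoint $3$-sets.
\end{itemize}
We denote a stratum by listing the points on the three components of its generic
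curve. The intersection numbers are
\[
\begin{array}{c|rrrr}
&\Sigma_1&\Sigma_2&\Sigma_3&\Sigma_4\\ \hline
(12|345|67)&-4&0&3&6\\
(12|34|567)&0&6&-3&-2\\
(12|3|4567)&3&-6&12&0\\
(123|4|567)&9&-6&0&1
\end{array}
\]
They follow from (1.1), or from the general formula [Ka, Theorem 2.5]. One only
needs that $\psi_i$ and $D_{ij}$ have degree one on $\M_{04}$, and that on $\M_{05}$
\[
\psi_i\psi_j=2,\qquad \psi_iD_{jk}=D_{ij}D_{kl}=1,\qquad \psi_iD_{ij}=0
\]
for distinct indices. For example, the first stratum is $\M_{05}$ with flags
$p,q,3,4,5$, and the first entry is
$\psi_p\psi_q-(\psi_p+\psi_q)(D_{34}+D_{35}+D_{45})=-4$.

The invariant class
\[
\Gamma=12\,\Sigma_1+2\,\Sigma_2-2\,\Sigma_3+9\,\Sigma_4 \tag{4.1}
\]
takes the values $0,0,0,105$ on the four rows. So it is nonnegative on all strata.

\sub{4.3.2 The surface.}
Let the characteristic be two. Let $Y$ be the blow-up of $\mathbb P^2$ at its seven
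$\mathbb F_2$-points, with exceptional curves $E_p$. For each of the seven
$\mathbb F_2$-lines $\ell$, regarded as a $3$-set, let $C_\ell\subset Y$ be its strict
transform. Projecting the seven points from a variable point of the plane gives a
rational map $\varphi$ from $Y$ to $\M_{07}$. Maps of this kind were introduced in
[CT], and they were used in [S] to study surfaces in $\M_{07}$ without
symmetrization.

Consider the cross-ratio of the projections of four of the points. If no three of
them are collinear, it is given by the pencil of conics through them. If three are
collinear, it is given by the pencil of lines through the fourth. In both cases it
is a morphism on $Y$. Since the cross-ratios embed $\M_{07}$ in a product of
projective lines [GHP], $\varphi$ is a morphism.

At the generic point of $C_\ell$ the only boundary divisor which is met is $D_\ell$.
At the generic point of $E_p$ the boundary divisors which are met are the three
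$D_{ij}$ for which $\{i,j,p\}$ is a line. The rest of $Y$ is mapped to the interior.

To find the multiplicities, let $\{i,j,k\}$ and $\ell=\{k,l,p\}$ be two lines.
The sum of the boundary divisors which separate $\{i,j\}$ from $\{k,l\}$ is a fibre
of the cross-ratio of $i,j,k,l$. It pulls back to the reduced member
$C_\ell+E_k+E_p$ of the pencil of lines through $l$. Hence
\[
\varphi^*D_\ell=C_\ell,\qquad
\varphi^*D_{ij}=E_k\quad\text{if $\{i,j,k\}$ is a line},
\]
and $\varphi^*D_S=0$ for the $3$-sets $S$ which are not lines.

There are three lines through each point, so $\Sigma_1$ has degree
$7\cdot3\cdot(-1)=-21$ on $Y$. The line through two points outside $\ell$ has its
third point on $\ell$, so $\Sigma_2$ has degree $7\cdot6=42$. The degree of
$\Sigma_3$ is $7\cdot3=21$. That of $\Sigma_4$ is zero, since any two lines meet.
Therefore
\[
\Gamma\cdot\varphi_*[Y]=-252+84-42=-210<0 ,
\]
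and $\Eff_2(X_7)=\Eff^2(X_7)$ is not generated by strata.

It follows that $\Eff_2(\M_{07}/\SSS_6)$ is not generated by strata either. Apply
3.5(a) with $n_0=7$, $b=6$, $r=1$ and $m=2$. The bound on $n$ is $13$, and (3.2)
becomes $3\le k\le n-5$. This proves part (c) of the Theorem.

\sub{4.4 Remark.}
The cone spanned by the strata is closed, so parts (a) and (c) hold equally for the
pseudoeffective cones. Part (b) and 3.5(c) are statements about the effective cones
themselves, and we make no claim about their closures.

\bigskip
\centerline{\bf References:}
\medskip
\noindent[A] V.~Alexeev. {\it The F-conjecture is false.} Preprint 2026,
arXiv:2612.44920.

\smallskip\noindent
[CC] D.~Chen and I.~Coskun. {\it Extremal higher codimension cycles on moduli
spaces of curves.} Proc. London Math. Soc., 111 (2015), 181--204.

\smallskip\noindent
[CLTU] A.-M.~Castravet, A.~Laface, J.~Tevelev and L.~Ugaglia. {\it Blown-up toric
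surfaces with non-polyhedral effective cone.} J. reine angew. Math., 800 (2023),
1--44.

\smallskip\noindent
[CT] A.-M.~Castravet and J.~Tevelev. {\it Rigid curves on $\M_{0,n}$ and arithmetic
breaks.} In: Compact Moduli Spaces and Vector Bundles, Contemp. Math. 564 (2012),
19--67.

\smallskip\noindent
[FM] M.~Fedorchuk and A.~Mellit. {\it Symmetric and non-symmetric F-conjectures are
equivalent.} Preprint 2025.

\smallskip\noindent
[GHP] L.~Gerritzen, F.~Herrlich and M.~van der Put. {\it Stable $n$-pointed trees of
projective lines.} Indag. Math., 50 (1988), 131--163.

\smallskip\noindent
[GKM] A.~Gibney, S.~Keel and I.~Morrison. {\it Towards the ample cone of
$\M_{g,n}$.} J. Amer. Math. Soc., 15 (2002), 273--294.

\smallskip\noindent
[H] B.~Hassett. {\it Moduli spaces of weighted pointed stable curves.} Adv. Math.,
173 (2003), 316--352.

\smallskip\noindent
[Ka] R.~Kaufmann. {\it The intersection form in $H^*(\M_{0n})$ and the explicit
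K\"unneth formula in quantum cohomology.} Internat. Math. Res. Notices (1996),
929--952.

\smallskip\noindent
[Ke] S.~Keel. {\it Intersection theory of moduli space of stable $n$-pointed curves
of genus zero.} Trans. AMS, 330 (1992), 545--574.

\smallskip\noindent
[KMc] S.~Keel and J.~McKernan. {\it Contractible extremal rays on $\M_{0,n}$.}
In: Handbook of Moduli, vol.~II, International Press, 2013, 115--130.

\smallskip\noindent
[KMK] M.~Kontsevich and Yu.~Manin (with an appendix by R.~Kaufmann). {\it Quantum
cohomology of a product.} Invent. Math., 124 (1996), 313--339.

\smallskip\noindent
[Kp] M.~Kapranov. {\it Chow quotients of Grassmannians I.} Adv. Soviet Math., 16,
Part 2 (1993), 29--110.

\smallskip\noindent
[S] L.~Schaffler. {\it On the cone of effective 2-cycles on $\M_{0,7}$.} Eur. J.
Math., 1 (2015), 669--694.

\smallskip\noindent
[V] P.~Vermeire. {\it A counterexample to Fulton's conjecture on $\M_{0,n}$.}
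J. Algebra, 248 (2002), 780--784.

\end{document}
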